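# Optimal rates of convergence to fronts for the Allen–Cahn equation with non-constant stiffness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Allen–Cahn equation with a positive, field-dependent stiffness, for front-like initial data subject to no smallness or decay condition. On the line, for wells of equal depth, the solution converges uniformly to a front, at an exponential rate given exactly by the spectral gap. In higher dimension, for wells of any depth, the solution is within $C/t$ of a planar front displaced by an exact solution of a viscous Hamilton–Jacobi equation. Every bounded solution of the latter equation occurs in this way. Both rates are optimal.

## 1. Introduction

Interfaces between coexisting phases are commonly described by a scalar field $\phi$ following the $L^2$ gradient flow of the Landau energy $\int[\frac12\varepsilon(\phi)|\nabla\phi|^2+W_0(\phi)]$. Here $W_0$ is a double well and $\varepsilon$ is the stiffness. Buttà, Cirillo, and Sciarra [1] studied the case of a smooth, positive, non-constant $\varepsilon$. They observed that the field defined by $du=\sqrt{\varepsilon(\phi)}\,d\phi$ solves, after an affine normalization,
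$$u_t=\sigma(u)\,[\Delta u-W'(u)].\tag{1}$$
The mobility $\sigma\in C^\infty(\mathbb R)$ lies between two positive constants. The potential $W\in C^\infty(\mathbb R)$ satisfies, for some $\bar r\in(0,1)$,
$$W(0)=W'(0)=W'(1)=0,\quad W''(0),W''(1)>0,\quad W'>0\text{ on }(0,\bar r),\quad W'<0\text{ on }(\bar r,1).\tag{2}$$

We study Eq. (1) for $(x,y)\in\mathbb R\times\mathbb R^d$, $d\ge0$. The setting of [1] is $d=0$ and $W(1)=0$.

A *front* is a solution $\bar u(x-ct)$ with
$$\sigma(\bar u)[\bar u''-W'(\bar u)]+c\,\bar u'=0,\qquad \bar u'>0,\quad \bar u(-\infty)=0,\quad \bar u(+\infty)=1.\tag{3}$$
Its existence reduces to the semilinear case, as in [3]. Let $\beta(r)=\int_0^r ds/\sigma(s)$ and $F(\beta(r))=-\sigma(r)W'(r)$. By [2], there are $c\in\mathbb R$ and a solution of $U''+cU'+F(U)=0$ joining $0$ to $\beta(1)$ with $U'>0$. Then $\beta(\bar u(x))=U(s(x))$, with $s'=1/\sigma(\bar u)$, defines a solution of Eq. (3). We fix $\bar u(0)=1/2$ and write $\bar u_z=\bar u(\cdot-z)$. Since $c\int\bar u'^2/\sigma(\bar u)=W(1)$, the front is stationary exactly when the wells have equal depth.

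We call a measurable datum $0\le u_0\le1$ *front-like* if, for some $\ell>0$ and $0<r_-<\bar r<r_+<1$,
$$u_0(x,y)\le r_-\ \text{ for }x\le-\ell,\qquad u_0(x,y)\ge r_+\ \text{ for }x\ge\ell.\tag{4}$$

On the line and for constant $\sigma$, Fife and McLeod [2] proved that such data converge exponentially fast to a front; see also the squeezing method of Chen [4]. For non-constant $\sigma$, the main result of [1] is uniform convergence with no rate. An unspecified exponential rate is obtained there only for data close to a front in $H^1$. We prove exponential convergence for all front-like data and identify the best exponent. It is the spectral gap of the linearized operator, with no loss even when the gap ends at the essential spectrum.

For $d\ge1$ and constant $\sigma$, planar fronts are asymptotically stable under localized perturbations [5, 6], but a general front-like solution may oscillate forever [6, 7]. The position $x=ct+h(y,t)$ of the interface is then compared with solutions of
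$$h_t=D\Delta h+\tfrac c2|\nabla h|^2.\tag{5}$$
The closest results concern semilinear equations.

- Roquejoffre and Roussier-Michon [7] treat data lying between two fronts. They obtain an error $O(t^{\delta-1})$, for any $\delta>0$, with a displacement that solves Eq. (5) approximately.
- Matano and Nara [8] treat all front-like data, with no rate. For each $\delta>0$ the interface eventually stays within $\delta$ of a mean curvature flow with drift, which depends on $\delta$.
- De Rijk and van Winden [9] treat systems, for perturbations of small sup-norm $E_0$. Their error is $CE_0\,t^{-1}\log t$ with a displacement solving a forced version of Eq. (5), and $C(E_0^2+E_0\,t^{-1}\log t)$ with an exact solution. They leave open whether the logarithm is needed.

We show that every front-like solution of Eq. (1) follows one exact solution of Eq. (5) with error $C/t$. We also show that every bounded solution of Eq. (5) is realized, and that the order $1/t$ cannot be improved. To our knowledge these statements are new even for $\sigma\equiv1$. In contrast with [9], our argument is confined to scalar equations, and it gives the initial value of $h$ by a convergent series rather than a closed formula.

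The linear tools are collected in Section 2. The two convergence theorems are stated and proved in Section 3, and their optimality is established in Section 4.

## 2. Linear stability

From now on we work in the frame of the front, where Eq. (1) becomes
$$N[u]:=u_t-c\,u_x-\sigma(u)[\Delta u-W'(u)]=0.\tag{6}$$
We write $\|\cdot\|$ for the sup-norm in space, and $C$ for positive constants which may change from line to line. For the maximum principle and interior parabolic estimates we refer to [10, 11].

The linearization of Eq. (6) at $\bar u$ is
$$v_t=Lv+a\Delta_yv,\qquad L=a\,\partial_x^2+c\,\partial_x-b,\tag{7}$$
where $a=\sigma(\bar u)$ and $b=aW''(\bar u)-\sigma'(\bar u)[\bar u''-W'(\bar u)]$. Differentiating Eq. (3) gives $L\bar u'=0$.

Set $m_i=\sigma(i)W''(i)$ for $i=0,1$. Both end states are saddles of Eq. (3). Thus $\bar u''/\bar u'$ tends to the positive root of $\sigma(0)\alpha^2+c\alpha=m_0$ at $-\infty$, and to the negative root of $\sigma(1)\alpha^2+c\alpha=m_1$ at $+\infty$. In particular, $\bar u$ and its derivatives reach their limits exponentially fast, and $b$ tends to $m_0$ and $m_1$. We can therefore fix $\mu,R,K>0$ such that
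$$b\ge2\mu\ \text{ for }|x|\ge R,\qquad b+K\bar u'\ge2\mu\ \text{ on }\mathbb R.\tag{8}$$

We shall use the following form of the maximum principle.

**(MP)** *Let $v$ be a bounded solution of $v_t=A\Delta v+cv_x-Qv$ for $t\le0$, with $A>0$ and $Q$ bounded. Suppose that $Q\ge\mu$ for $|x|\ge R'$ and $v\le0$ for $|x|\le R'$. Then $v\le0$ everywhere.*

Indeed, comparison in $\{|x|>R'\}$ gives $v\le e^{-\mu(t-s)}\sup|v|$ for every $s<t$.

The first result says that translations are the only bounded perturbations that persist.

**Proposition 1.** *Every bounded solution of Eq. (7) on $\mathbb R^{1+d}\times(-\infty,0]$ is a constant multiple of $\bar u'$.*

*Proof.* Such a solution $v$ has bounded derivatives of all orders. Let $w$ be one of $\pm v_t$, $\pm v_{y_i}$, and let $\gamma$ be the supremum of $w/\bar u'$ over $\{|x|\le R\}$. By (MP), $w\le\gamma\bar u'$ everywhere.

Translate in $(y,t)$ along a maximizing sequence and pass to the limit. We obtain a bounded solution $v_\infty$ whose corresponding derivative $w_\infty$ touches $\gamma\bar u'$ from below at $t=0$. By the strong maximum principle, $w_\infty\equiv\gamma\bar u'$. Since $v_\infty$ is bounded, $\gamma=0$.

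Thus $w\le0$ for both signs, and $v$ depends on $x$ only. Finally, let $\gamma=\max_{|x|\le R}v/\bar u'$. By (MP), $v$ touches $\gamma\bar u'$ from below, so the two coincide. ∎

We next introduce the coefficient $D$ and two correctors. With $\varrho(x)=\bar u'(x)^2\exp\int_0^x c/a$ we have $L(\bar u'\varphi)=a\bar u'\varrho^{-1}(\varrho\varphi')'$. The ratio $\varrho'/\varrho$ has a positive limit at $-\infty$ and a negative one at $+\infty$. We can thus define
$$D=\frac{\int\varrho\,dx}{\int\varrho\,a^{-1}dx},\qquad \varphi'(x)=\frac1{\varrho(x)}\int_{-\infty}^x\varrho\Big(1-\frac Da\Big),\qquad\varphi(0)=0.\tag{9}$$
The last integrand has zero total integral, so $\varphi'$ is bounded. Hence $\psi=\bar u'\varphi$ and $\chi=-\frac12x\bar u'$ are bounded together with their derivatives, and
$$L\psi=(a-D)\bar u',\qquad L\chi=-a\bar u''-\tfrac c2\bar u'.\tag{10}$$
For $c=0$ one has $D=\int_0^1\sqrt W\big/\int_0^1\sqrt W\sigma^{-1}$. In that case $D$ and $\psi$ are the coefficient and the corrector of the sharp interface limit in [12].

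In the rest of this section we assume $c=0$. Then $L$ is self-adjoint in $L^2(a^{-1}dx)$, with spectral gap
$$\lambda_*=\inf\Big\{\frac{\int[v'^2+W''(\bar u)v^2]}{\int v^2/a}\;:\;v\in H^1(\mathbb R)\setminus\{0\},\ \int\frac{v\bar u'}a=0\Big\}.\tag{11}$$
Let $B=\bar u''/\bar u'$, and regard $\mathcal A=\partial_x-B$ as an operator from $L^2(a^{-1}dx)$ to $L^2(dx)$. Then $-L=\mathcal A^*\mathcal A$. By [13], it has the same non-zero spectrum as
$$M=\mathcal A\mathcal A^*=-\partial_x\,a\,\partial_x+V,\qquad V=aB^2-(aB)'.$$
The potential $V$ tends to $m_0$ and $m_1$ exponentially fast, so the essential spectrum of $M$ is $[\min(m_0,m_1),\infty)$. The kernel of $M$ is trivial because $1/\bar u'\notin L^2$. Therefore
$$0<\lambda_*=\inf\operatorname{spec}M\le\min(m_0,m_1).$$

Equality may or may not hold. For $\sigma\equiv1$, the potential $W=\frac12u^2(1-u)^2$ gives $\lambda_*=3/4$ and $m_i=1$. The potential $W=\sin^2(\pi u)/(2\pi^2)$ gives $V\equiv1$ and $\lambda_*=m_i=1$. The following barrier covers all cases.

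**Proposition 2.** *There is a smooth $\Psi>0$ on $\mathbb R\times[0,\infty)$ such that*
$$\Psi(\cdot,0)=1,\qquad\Psi_t+M\Psi\ge0,\qquad|\Psi_x|+|\Psi_{xx}|\le C\Psi,\qquad\Psi\le Ce^{-\lambda_*t}.$$

*Proof.* We use two classical facts about the equation $Mf=\lambda_*f$; see [14, Ch. XI]. Since $M\ge\lambda_*$, it is disconjugate and has a positive solution $f_0$ on $\mathbb R$. Since its coefficients converge exponentially, it has a basis of solutions asymptotic at $+\infty$ to $e^{\pm\kappa x}$, where $\kappa^2=(m_1-\lambda_*)/\sigma(1)$, or to $1$ and $x$ if $\kappa=0$. The analogous statement holds at $-\infty$.

Put $f_+=f_0$ if $f_0$ is bounded on $[0,\infty)$, and $f_+=f_0\int_x^\infty(af_0^2)^{-1}$ otherwise. This is a positive solution on $\mathbb R$, bounded on $[0,\infty)$. Define $f_-$ symmetrically, and let
$$f=(1/f_++1/f_-)^{-1}.$$

The function $f$ is bounded, and it is bounded away from zero at each end where $m_i=\lambda_*$. Being a concave, 1-homogeneous function of two solutions, it satisfies $Mf\ge\lambda_*f$. By Harnack's inequality and the equation, the first two derivatives of a positive solution are bounded by a multiple of the solution. Hence $|f'|+|f''|\le Cf$.

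Choose $\nu_0>0$ such that $\lambda_*+\nu_0<m_i$ whenever $m_i>\lambda_*$, and set
$$\Psi=e^{-\lambda_*t}\big[e^{-\nu_0t}+K_0(1-e^{-\nu_0t})f\big].$$
Then
$$\Psi_t+M\Psi\ge e^{-(\lambda_*+\nu_0)t}\,[V-\lambda_*-\nu_0+K_0\nu_0f].$$
Near each end, either $V>\lambda_*+\nu_0$ or $f$ is bounded away from zero. So the bracket is non-negative for $K_0$ large. The other properties are clear. ∎

## 3. Non-linear stability

A *solution* with datum $u_0$ is a function with values in $[0,1]$ which is smooth and solves Eq. (6) for $t>0$, and tends to $u_0$ in $L^1_{\rm loc}$ as $t\to0$. Our first theorem concerns the setting of [1].

**Theorem 1.** *Let $d=0$ and $W(1)=0$. For every front-like datum there are $z_0\in\mathbb R$ and $C>0$ such that, with $\lambda_*$ as in Eq. (11),*
$$\|u(t)-\bar u_{z_0}\|\le Ce^{-\lambda_*t},\qquad t\ge0.$$

To state the second theorem, let $S_t=e^{tD\Delta}$ be the heat semigroup on $\mathbb R^d$, with $D$ as in Eq. (9). If $c=0$, put $I=\mathbb R$ and $\Lambda(g)=g$. Otherwise put $I=(0,\infty)$ and $\Lambda(g)=\frac{2D}c\log g$. By the Cole–Hopf transform, the bounded solution of Eq. (5) with datum $h_0\in C_b(\mathbb R^d)$ is $h(t)=\Lambda(S_t\Lambda^{-1}(h_0))$.

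**Theorem 2.** *Let $d\ge1$ and let $W$ satisfy Eq. (2).*

*(i) For every front-like datum there is $h_0\in C_b(\mathbb R^d)$ such that the corresponding solution $h$ of Eq. (5) satisfies*
$$\sup_{x,y}|u(x,y,t)-\bar u(x-h(y,t))|\le\frac Ct,\qquad t\ge1.\tag{12}$$
*Moreover, for each $t\ge1$ there is a smooth function $\hat h(\cdot,t)$ such that, with $\xi=x-\hat h(y,t)$,*
$$\|\hat h-h\|\le\frac Ct,\qquad\|\nabla^4\hat h\|+\big\|u-\bar u(\xi)-\Delta\hat h\,\psi(\xi)-|\nabla\hat h|^2\chi(\xi)\big\|\le\frac C{t^2}.\tag{13}$$
*The constant $C$ depends on $u_0$ only through $\ell$ and $r_\pm$.*

*(ii) Conversely, for every $h_0\in C_b(\mathbb R^d)$ there is a front-like datum for which Eqs. (12) and (13) hold.*

We prove Theorem 2 first. To each solution $g$ of the heat equation we attach an approximate solution whose residual is of order $\|\nabla^4g\|$, hence integrable in time. We correct $g$ at equally spaced times and show that the $j$-th correction has size $j^{-2}$. Finally, we move all the corrections back to time zero at a cost $1/t$.

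*Proof of Theorem 2.* The argument has nine steps.

*Step 1: Comparison, existence, and regularity.* We have
$$N[u]/\sigma(u)=(\partial_t-c\partial_x)\beta(u)-\Delta u+W'(u).$$
Let $u,w$ be bounded and smooth, with $N[u]\le0\le N[w]$ on $\{u>w\}$. Kato's inequality gives
$$(\partial_t-c\partial_x)(\beta(u)-\beta(w))^+\le\Delta(u-w)^++C(u-w)^+.$$
Testing with $\vartheta=\exp(-\sqrt{1+x^2+|y|^2})$ and using Gronwall's lemma, we get
$$\int(u-w)^+(t)\,\vartheta\le Ce^{C(t-s)}\int(u-w)^+(s)\,\vartheta,\qquad s<t.\tag{14}$$
This yields comparison, uniqueness, and continuous dependence in $L^1_{\rm loc}$.

The function $\beta(u)$ solves a uniformly parabolic equation in divergence form. By the De Giorgi–Nash and Schauder estimates, each derivative of $u$ is bounded for $t\ge t_0>0$, uniformly in the datum. Existence is classical for smooth data [10]. It follows for general data by approximation, using Eq. (14) and these bounds.

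We also record that, with $v=u-w$,
$$\begin{gathered}N[u]-N[w]=v_t-cv_x-\sigma(u)\Delta v+Q(u,w)\,v,\\ Q(u,w)=\sigma(u)\frac{W'(u)-W'(w)}{u-w}-\frac{\sigma(u)-\sigma(w)}{u-w}\,[\Delta w-W'(w)].\end{gathered}\tag{15}$$

*Step 2: Trapping between two fronts.* There are $Z,\nu>0$, depending on $u_0$ only through $\ell$ and $r_\pm$, such that
$$\bar u(x-Z)-e^{-\nu t}\le u(x,y,t)\le\bar u(x+Z)+e^{-\nu t}.\tag{16}$$
We use the barriers of [1, 2]. Let $w=\bar u(x+\zeta(t))+q(t)$, with $q=r_-e^{-\nu t}$ and $\bar u(\zeta(0)-\ell)\ge1-r_-$, so that $w\ge u_0$ at $t=0$. By Eq. (15), $N[w]=\dot\zeta\bar u'+\dot q+Qq$. By Eq. (3), the second term of $Q$ is $O(\bar u')$.

The quotient $[W'(s+q)-W'(s)]/q$ is continuous on the compact set $\{s\ge0,\ 0\le q\le r_-,\ s+q\le1\}$, and it is positive there when $s=0$ or $s=1$. Hence there are $K',\nu>0$ such that $Q+K'\bar u'\ge\nu$ wherever $w\le1$. With $\dot\zeta=K'q$, the function $\zeta$ is bounded and $N[w]\ge0$ on $\{u>w\}$. The upper bound follows from Eq. (14), and the lower bound is symmetric.

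*Step 3: Flattening.* Let $u_n$ be solutions obeying Eq. (16), let $T_n\to\infty$, and let $y_n\in\mathbb R^d$. We claim that a subsequence of $u_n(x,y_n+y,T_n)$ converges to some $\bar u_z(x)$, uniformly in $x$ and locally uniformly in $y$. The proof is the sliding argument of Berestycki and Hamel [15], also used in [8, 12].

A subsequence of $u_n(x,y_n+y,T_n+t)$ converges to a solution $w$ defined for all $t\in\mathbb R$. It has bounded derivatives and satisfies $\bar u_Z\le w\le\bar u_{-Z}$. Fix $(y',t')$ and let
$$w^\zeta(x,y,t)=w(x+\zeta,y+y',t+t').$$
Since $w^{2Z}\ge w$, there is a least $\zeta_*\in[0,2Z]$ with $w^{\zeta_*}\ge w$. Suppose that $\zeta_*>0$.

As $x\to\mp\infty$, $w$ tends uniformly to $0$ and $1$, so $\Delta w\to0$ uniformly by interpolation. Hence there is $R'$ such that $Q(w,w^\zeta)\ge\mu$ for $|x|\ge R'$ and $\zeta\in[0,2Z]$.

If $w^{\zeta_*}-w$ had a positive infimum on $\{|x|\le R'\}$, then $w^\zeta\ge w$ would hold there for some $\zeta<\zeta_*$. By (MP) it would hold everywhere, contradicting minimality. So this infimum is zero.

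Translating in $(y,t)$ and passing to the limit, we obtain a solution $w_\infty$, lying between the same two fronts, which touches $w_\infty^{\zeta_*}$ from below. The strong maximum principle and forward uniqueness give $w_\infty\equiv w_\infty^{\zeta_*}$. Then $w_\infty(0,0,0)=w_\infty(n\zeta_*,ny',nt')\to1$, contradicting $w_\infty(0,0,0)\le\bar u(Z)$.

Thus $\zeta_*=0$ for every $(y',t')$, so $w$ depends on $x$ only. It solves the differential equation in (3) and lies on the positive branch of the unstable manifold of $0$. Hence $w=\bar u_z$ for some $z$. Uniformity in $x$ follows from Eq. (16).

*Step 4: Approximate solutions.* Fix a compact interval $J\subset I$. In Steps 4–6 the constants $C,C_0,C_1,C_2,\delta_0$ depend only on $J,W,\sigma,d$.

For $g:\mathbb R^d\to J$ smooth with bounded derivatives, write $[g]=\|\nabla^4g\|$, $h=\Lambda(g)$, and $\xi=x-h(y)$. Define
$$\Phi[g]=\bar u(\xi)+\Theta,\qquad\Theta=\Delta h\,\psi(\xi)+|\nabla h|^2\chi(\xi).$$
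The interpolation inequality $\|\nabla^jg\|\le C\|g\|^{1-j/4}[g]^{j/4}$ and the chain rule give
$$\|\nabla^jh\|\le C[g]^{j/4},\qquad1\le j\le4.\tag{17}$$

Now let $g_t=D\Delta g$ with $[g]\le1$. Then $h$ solves Eq. (5), so $\|\nabla^jh_t\|\le C[g]^{(j+2)/4}$ for $j\le2$. Consequently $\Theta,\Theta_x,\Theta_{xx}$ are $O([g]^{1/2})$, while $\Theta_t$ and $\Delta_y\Theta$ are $O([g])$. Expanding around $\bar u(\xi)$ and using Eqs. (3) and (10), we find
$$\begin{aligned}N[\Phi[g]]&=-h_t\bar u'-a\big(|\nabla h|^2\bar u''-\Delta h\,\bar u'\big)-\Delta h\,L\psi-|\nabla h|^2L\chi+O([g])\\&=\bar u'\,\big(-h_t+D\Delta h+\tfrac c2|\nabla h|^2\big)+O([g]).\end{aligned}$$
The last parenthesis vanishes. Together with the definition of $Q$, this gives, for $|w-\Phi[g]|\le1$,
$$|N[\Phi[g]]|\le C_0[g],\qquad|Q(w,\Phi[g])-b(\xi)|\le C\big(|w-\Phi[g]|+[g]^{1/2}\big).\tag{18}$$

*Step 5: Stability of the approximate solutions.* Let $u$ be any solution and let $0\le s<t$. Let $g$ solve $g_t=D\Delta g$ from time $s$ on, with values in $J$ and bounded derivatives. Note that $[g]$ is non-increasing in time. Put
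$$E=\|u(s)-\Phi[g(s)]\|+\int_s^t[g(t')]\,dt'.$$
We claim that there are $\delta_0,C_1>0$ such that $[g(s)]\le\delta_0$ and $E\le\delta_0$ imply
$$\|u(t')-\Phi[g(t')]\|\le C_1E,\qquad s\le t'\le t.\tag{19}$$

Define $q$ and $\zeta$ by
$$\dot q+\mu q=C_0[g],\quad q(s)=\|u(s)-\Phi[g(s)]\|,\qquad\dot\zeta=Kq,\quad\zeta(s)=0.$$
Then $0\le q,\zeta\le CE$ on $[s,t]$. Let $w^\pm=\Phi[g](x\pm\zeta,y)\pm q$. By Eqs. (15), (18), and (8),
$$\pm N[w^\pm]\ge-C_0[g]+\dot q+q\big[(K\bar u'+b)(\xi\pm\zeta)-C\delta_0^{1/2}\big]\ge q\,(\mu-C\delta_0^{1/2}).$$
This is non-negative for $\delta_0$ small. Hence $w^-\le u\le w^+$, and Eq. (19) follows because $\partial_x\Phi[g]$ is bounded.

*Step 6: Improving the approximation.* In the setting of Step 5, with all functions evaluated at the final time $t$, define
$$k(y)=-\frac{(u-\Phi[g])(h(y),y)}{\Lambda'(g(y))\,\bar u'(0)}.\tag{20}$$
By Eq. (19), $\|k\|\le C_2E$ for some $C_2\ge1$.

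We claim that for all $\theta\ge1$ and $\eta>0$ there are $\tau\ge2$ and $\delta\in(0,\delta_0]$, independent of $u,g,s$, with the following property. If $t=s+\tau$, $[g(s)]\le\delta$, and $E\le\delta$, then
$$\|u(t)-\Phi[g(t)+S_\theta k]\|\le\eta E.\tag{21}$$
For small $\delta$ the function $g(t)+S_\theta k$ takes values in a fixed compact subset of $I$, so the left-hand side is defined. We argue by compactness, as in improvement of flatness [16].

If the claim fails, there are counterexamples $u_n,g_n,k_n$ with $\tau=n$, $\delta\to0$, and $E_n>0$. After translations in $y$ and in time, the time interval is $[-n,0]$ and Eq. (21) fails at a point $(x_n,0)$. By interpolation, a subsequence of $g_n$ converges locally uniformly in $(y,t)$ to a constant $g_\infty$. Let $z=\Lambda(g_\infty)$.

The functions $v_n=(u_n-\Phi[g_n])/E_n$ are bounded by $C_1$. On $[-n/2,0]$ monotonicity gives $[g_n]\le2E_n/n$, so Eqs. (15) and (18) yield
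$$\partial_tv_n=\sigma(u_n)\Delta v_n+c\,\partial_xv_n-Q_nv_n+O(1/n).$$
On this interval $\sigma(u_n)$ is uniformly Lipschitz by Step 1. Moreover, $\sigma(u_n)-a(x-h_n)$ and $Q_n-b(x-h_n)$ tend to zero uniformly.

By interior $W^{2,1}_p$ estimates, a subsequence of $v_n$ converges locally uniformly on $\mathbb R^{1+d}\times(-\infty,0]$. The limit is a bounded solution of the linearization at $\bar u_z$. By Proposition 1 it equals $\gamma\bar u'(x-z)$ for some $\gamma\in\mathbb R$.

We may assume that $x_n$ converges in $[-\infty,+\infty]$. If its limit is infinite, the same estimates apply to $v_n(x_n+\cdot)$. Any limit of these translates is a bounded solution of $v_t=\sigma(i)\Delta v+cv_x-m_iv$ for all $t\le0$, and hence vanishes. In every case,
$$v_n(x_n,0,0)=\gamma\bar u'(x_n-z)+o(1).$$

On the other hand, Eq. (20) shows that $k_n/E_n\to-\gamma/\Lambda'(g_\infty)$, boundedly and locally uniformly. So, at $y=0$, the function $S_\theta k_n/E_n$ tends to the same constant and its derivatives tend to zero.

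Now $\Phi[g](x,0)$ is a function of $(g,\nabla g,\nabla^2g)(0)$ whose first two derivatives are locally bounded, uniformly in $x$. Its derivative with respect to $g$ at $(g_\infty,0,0)$ is $-\Lambda'(g_\infty)\bar u'(x-z)$. Therefore, at time $0$,
$$E_n^{-1}\big(\Phi[g_n+S_\theta k_n]-\Phi[g_n]\big)(x_n,0)=\gamma\bar u'(x_n-z)+o(1).$$
Subtracting the last two formulas contradicts the failure of Eq. (21).

*Step 7: Iteration.* Let $J_0\subset I$ be a compact interval, and choose $J$ containing $J_0$ in its interior. Let $C_3\ge1$ be such that $[S_tk]\le C_3t^{-2}\|k\|$ for all bounded $k$. We apply Step 6 with
$$\eta=1/16,\qquad\theta=16C_2C_3,$$
and put $t_j=j\tau$. Let $\theta_0$ be a large number, to be chosen. Suppose that $u$ is a solution and $k_0:\mathbb R^d\to J_0$ is a continuous function with
$$\|u(0)-\Phi[S_{\theta_0}k_0]\|\le\theta_0^{-1/2}.\tag{22}$$

Define recursively, for $t\ge t_j$,
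$$g_j(t)=S_{t+\theta_0}k_0+\sum_{i=1}^jS_{t-t_i+\theta}k_i,\qquad E_j=\|u(t_j)-\Phi[g_j(t_j)]\|+\int_{t_j}^{t_{j+1}}[g_j]\,dt.$$
Here $k_{j+1}$ is given by Eq. (20) with $g=g_j$ and $t=t_{j+1}$.

Assume that the hypotheses of Step 6 hold for $g_0,\dots,g_{n-1}$. Then $\|k_{i+1}\|\le C_2E_i$ for $i<n$, and Eq. (21) gives
$$E_j\le e_j+\sum_{i=0}^{j-1}p_{j-i}E_i,\qquad0\le j\le n,\tag{23}$$
where
$$e_j=\theta_0^{-1/2}\mathbf 1_{j=0}+C_3\|k_0\|\int_{t_j}^{t_{j+1}}\frac{dt}{(t+\theta_0)^2},\qquad p_j=\eta\mathbf 1_{j=1}+C_2C_3\int_{t_{j-1}}^{t_j}\frac{dt}{(t+\theta)^2}.$$
By our choices $\sum_{j\ge1}p_j=1/8$, so $\sum_{j\le n}E_j\le\frac87\sum_je_j$. It follows that
$$\sum_{j=0}^nE_j+\sum_{j=1}^n\|k_j\|+[g_n(t_n)]\le C\theta_0^{-1/2},\tag{24}$$
with $C$ independent of $n$, $\theta_0$, $k_0$, and $u$. For $\theta_0$ large, $g_n$ therefore takes values in $J$ and satisfies the hypotheses of Step 6. By induction the construction never stops. From here on, constants may depend on $\theta_0$ unless stated otherwise.

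We have $e_j,p_j\le C(1+j)^{-2}$. Let $Y_n=\max_{j\le n}(1+j)^2E_j$. In Eq. (23), the terms with $i<j/2$ contribute at most $C(1+j)^{-2}$, by Eq. (24). Those with $i\ge j/2$ contribute at most $\frac48Y_n(1+j)^{-2}$. Thus $Y_n\le C+Y_n/2$, and
$$E_j+\|k_{j+1}\|\le C(1+j)^{-2}.\tag{25}$$

Let $\hat g(t)=g_j(t)$ for $t_j\le t<t_{j+1}$. Using Eqs. (19) and (25), and the bound $\sum_{i=1}^ji^{-2}(1+j-i)^{-2}\le C(1+j)^{-2}$, we conclude that
$$\|u(t)-\Phi[\hat g(t)]\|+[\hat g(t)]\le C(1+t)^{-2}.\tag{26}$$

*Step 8: Resummation and proof of (i).* The correction $k_j$ cannot be evolved backward to time zero. As a substitute for $S_{-t_j}$ we use $2-S_{t_j}$, and set
$$\mathcal R=S_\theta\sum_{j\ge1}(2-S_{t_j})k_j,\qquad G_0=k_0+\mathcal R.$$
By Eq. (24),
$$\|\mathcal R\|+\|\nabla\mathcal R\|\le C\theta_0^{-1/2},\tag{27}$$
with $C$ independent of $\theta_0$. So $G_0$ takes values in $J$ when $\theta_0$ is large.

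Let $t\ge1$, and recall that $\|\partial_s^nS_sk\|\le Cs^{-n}\|k\|$ for $n=1,2$. We estimate the contribution of each $k_j$ to $\hat g(t)-S_tG_0$. That of $k_0$ is $(S_{t+\theta_0}-S_t)k_0=O(1/t)$. For $0<t_j\le t/2$, the contribution is a second difference, and by Eq. (25)
$$\big\|(S_{t+\theta-t_j}-2S_{t+\theta}+S_{t+\theta+t_j})k_j\big\|\le C\,\frac{t_j^2}{t^2}\,\|k_j\|\le\frac C{t^2}.$$
There are at most $t$ such indices. The remaining indices contribute at most $4\sum_{t_j>t/2}\|k_j\|\le C/t$. Hence
$$\|\hat g(t)-S_tG_0\|\le C/t.\tag{28}$$

Set $h_0=\Lambda(G_0)$ and $\hat h=\Lambda(\hat g)$. Eqs. (17), (26), and (28) give Eqs. (12) and (13) for every solution satisfying Eq. (22).

Now let $u_0$ be any front-like datum. Take $J_0=\Lambda^{-1}([-Z-1,Z+1])$ and fix $\theta_0$ as above. By Eq. (16), for large $T$ the relation
$$u(0,y,T)=\bar u\big(-\Lambda(k^T(y))\big)$$
defines a continuous function $k^T:\mathbb R^d\to J_0$. Along any subsequence given by Step 3, $k^{T_n}(y_n+\cdot)\to\Lambda^{-1}(z)$ boundedly and locally uniformly. So both $u_n(\cdot,y_n,T_n)$ and $\Phi[S_{\theta_0}k^{T_n}](\cdot,y_n)$ tend uniformly to $\bar u_z$. It follows that
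$$\|u(T)-\Phi[S_{\theta_0}k^T]\|\to0\quad\text{as }T\to\infty,$$
uniformly over the solutions obeying Eq. (16).

Hence $u(T+\cdot)$ satisfies Eq. (22) for some $T$ depending on $u_0$ only through $\ell$ and $r_\pm$. Since $\|S_{t-T}G_0-S_tG_0\|\le C/t$ for $t\ge T+1$, statement (i) holds for these times. For $1\le t<T+1$ we take $\hat h=h$ and enlarge $C$.

*Step 9: Proof of (ii).* Let $G=\Lambda^{-1}(h_0)$. Choose $\rho>0$ and a compact interval $J_0\subset I$ containing the $\rho$-neighborhood of the range of $G$. Let $\mathcal K$ be the set of functions on $\mathbb R^d$ whose sup-norm and Lipschitz constant are at most $\rho$. It is convex, and compact for locally uniform convergence.

For $r\in\mathcal K$ put
$$k_0=G-r,\qquad u_0(x,y)=\bar u\big(x-\Lambda(S_{\theta_0}k_0(y))\big).$$
This datum is front-like. By Eq. (17), $\|u_0-\Phi[S_{\theta_0}k_0]\|\le C/\theta_0$, with $C$ independent of $\theta_0$ and $r$. So Eq. (22) holds for one large $\theta_0$ and all $r\in\mathcal K$. Steps 7 and 8 then produce a function $\mathcal R(r)$. By Eq. (27), it belongs to $\mathcal K$ if $\theta_0$ is large enough.

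The map $r\mapsto\mathcal R(r)$ is continuous. Indeed, let $r_n\to r$ in $\mathcal K$. By Step 1, the corresponding solutions converge locally uniformly at each time $t_j$. By Eq. (20) and induction on $j$, each $k_j$ converges boundedly and locally uniformly. By Eq. (25), the tails of the series defining $\mathcal R$ are uniformly small.

The Schauder–Tychonoff theorem gives a fixed point $r=\mathcal R(r)$. For this $r$ we have $G_0=k_0+\mathcal R(r)=G$. Hence Eqs. (12) and (13) hold with the prescribed $h_0$. ∎

*Proof of Theorem 1.* We first note that $\|u(t)-\bar u_{z_0}\|\to0$ for some $z_0$. For piecewise continuous data this is [1, Theorem 2]. In general it follows from the preceding proof, because for a datum independent of $y$ all the $k_j$ are constants.

Translate so that $z_0=0$, and put $\omega(t)=\|u(t)-\bar u\|_{C^1}$. By Step 1 and interpolation, $\omega(t)\le C\|u(t)-\bar u\|^{1/2}$ for $t\ge1$.

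The function $P=\sqrt{2W}$ is smooth on $[0,1]$, with $\bar u'=P(\bar u)$ and $B=P'(\bar u)$. We use the shape defect function $w=u_x-P(u)$ of An, Henderson, and Ryzhik [17, 18]. Since $PP'=W'$,
$$u_t=\sigma(u)\,[w_x+P'(u)w].\tag{29}$$
Substituting this in $w_t=(\partial_x-P'(u))u_t$ gives
$$w_t=(\sigma(u)w_x)_x-V_uw,\qquad V_u=\sigma(u)P'(u)^2-\big(\sigma(u)P'(u)\big)_x.\tag{30}$$

The coefficients of Eq. (30) differ from those of $w_t=-Mw$ by at most $C\omega(t)$. By Proposition 2, the function $\Psi(x,t-1)\exp(C\int_1^t\omega)$ is therefore a supersolution for $C$ large. Its product with $\|w(1)\|$ bounds $|w|$ for $t\ge1$. Interior estimates give $\|w_x(t)\|\le C\sup_{[t-1,t]}\|w\|$, so Eq. (29) yields
$$\|u_t(t)\|\le C\exp\Big(-\lambda_*t+C\int_1^t\omega\Big),\qquad t\ge2.\tag{31}$$

Since $\omega\to0$, integrating Eq. (31) from $t$ to $\infty$ gives $\|u(t)-\bar u\|\le Ce^{-\lambda_*t/2}$. Hence $\omega$ is integrable. Eq. (31) now reads $\|u_t(t)\|\le Ce^{-\lambda_*t}$, and a second integration concludes the proof. ∎

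## 4. Optimality of the rates

We finally show that neither rate can be improved, for any admissible $W$ and $\sigma$. In higher dimension this remains true if the displacement is allowed to be an arbitrary function.

**Theorem 3.** *(i) In the setting of Theorem 1, let $u_0$ be a smooth front-like datum with bounded derivatives, such that $\inf u_0>0$, $\sup u_0<1$, and $u_0'<\sqrt{2W(u_0)}$. Then*
$$\inf_z\|u(t)-\bar u_z\|\ge C^{-1}e^{-\lambda_*t},\qquad t\ge0.$$

*(ii) In the setting of Theorem 2, there are a front-like datum and points $y_t\in\mathbb R^d$ such that*
$$\liminf_{t\to\infty}\ t\,\inf_z\,\sup_x|u(x,y_t,t)-\bar u_z(x)|>0.$$

The hypotheses of (i) hold for $u_0(x)=\rho+(1-2\rho)\bar u(\kappa x)$ if first $\rho>0$, and then $\kappa>0$, is chosen small.

*Proof. Step 1: The line.* Suppose that $\lambda_*=m_0$. Let $\dot q=-\sigma(q)W'(q)$ with $q(0)=\inf u_0\in(0,\bar r)$. Then $q$ decays exponentially and $\dot q/q=-m_0+O(q)$, so $q(t)\ge C^{-1}e^{-m_0t}$. By comparison $u\ge q$, while $\bar u_z(-\infty)=0$. This proves the bound. The case $\lambda_*=m_1$ is symmetric.

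Otherwise $\lambda_*$ is the lowest eigenvalue of $M$. Its eigenfunction $f_0$ is positive, decays exponentially, and satisfies $|f_0'|+|f_0''|\le Cf_0$. Take $z_0=0$, $w$, and $\omega$ as in the proof of Theorem 1. By Eq. (30) and the maximum principle, $w\le0$ at all times.

Let $Y(t)=-\int wf_0\,dx$, so that $Y(0)>0$. Then
$$\dot Y=-\int w\,\big[(\sigma(u)f_0')_x-V_uf_0\big]\,dx\ge-(\lambda_*+C\omega)\,Y.$$
Since $\omega$ is integrable, $Y(t)\ge C^{-1}e^{-\lambda_*t}$. On the other hand, for every $z$,
$$w=(u-\bar u_z)_x-[P(u)-P(\bar u_z)].$$
An integration by parts gives $Y(t)\le C\|u(t)-\bar u_z\|$ with $C$ independent of $z$, which proves (i).

*Step 2: Higher dimension.* The function
$$h(y,t)=H\Big(\frac{y_1}{\sqrt{t+1}}\Big),\qquad H(s)=\Lambda\Big(2+\operatorname{erf}\frac s{\sqrt{4D}}\Big),$$
is a bounded solution of Eq. (5). Let $u$ be the solution associated with it by Theorem 2(ii). Let $s_0$ be a maximum point of $|H'|$, so that $H''(s_0)=0$ and $\gamma:=H'(s_0)^2>0$. Put $y_t=(s_0\sqrt{t+1},0,\dots,0)$.

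We have $\|\hat h-h\|\le C/t$ and $\|\nabla^4(\hat h-h)\|\le C/t^2$. Interpolation gives $\|\nabla(\hat h-h)\|\le Ct^{-5/4}$ and $\|\nabla^2(\hat h-h)\|\le Ct^{-3/2}$. Hence $t|\nabla\hat h|^2\to\gamma$ and $t\Delta\hat h\to0$ at $y_t$. By Eq. (13), uniformly in $x$,
$$u\big(x+\hat h(y_t,t),y_t,t\big)=\bar u(x)-\frac\gamma{2t}\,x\,\bar u'(x)+o(1/t).$$

Suppose that the left-hand side equals $\bar u(x-z_t)+o(1/t)$, uniformly in $x$, along some diverging sequence of times. Taking $x=0$ gives $z_t=o(1/t)$. Taking $x=1$ then gives $\gamma\bar u'(1)=0$, a contradiction. ∎

## References

[1] P. Buttà, E. N. M. Cirillo, G. Sciarra, Stability of the stationary solutions of the Allen–Cahn equation with non-constant stiffness, arXiv:2003.00574 (2020).

[2] P. C. Fife, J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, Arch. Ration. Mech. Anal. 65 (1977) 335–361.

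[3] H. Engler, Relations between travelling wave solutions of quasilinear parabolic equations, Proc. Amer. Math. Soc. 93 (1985) 297–302.

[4] X. Chen, Existence, uniqueness, and asymptotic stability of traveling waves in nonlocal evolution equations, Adv. Differential Equations 2 (1997) 125–160.

[5] T. Kapitula, Multidimensional stability of planar travelling waves, Trans. Amer. Math. Soc. 349 (1997) 257–269.

[6] H. Matano, M. Nara, M. Taniguchi, Stability of planar waves in the Allen–Cahn equation, Comm. Partial Differential Equations 34 (2009) 976–1002.

[7] J.-M. Roquejoffre, V. Roussier-Michon, Nontrivial large-time behaviour in bistable reaction–diffusion equations, Ann. Mat. Pura Appl. 188 (2009) 207–233.

[8] H. Matano, M. Nara, Large time behavior of disturbed planar fronts in the Allen–Cahn equation, J. Differential Equations 251 (2011) 3522–3557.

[9] B. de Rijk, J. van Winden, Stability and dynamics of planar fronts in reaction-diffusion systems under nonlocalized perturbations, arXiv:2601.05832 (2026).

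[10] O. A. Ladyženskaja, V. A. Solonnikov, N. N. Ural'ceva, Linear and Quasilinear Equations of Parabolic Type, American Mathematical Society, 1968.

[11] A. Friedman, Partial Differential Equations of Parabolic Type, Prentice-Hall, 1964.

[12] P. El Kettani, T. Funaki, D. Hilhorst, H. Park, S. Sethuraman, Singular limit of an Allen–Cahn equation with nonlinear diffusion, arXiv:2112.13081.

[13] P. Deift, Applications of a commutation formula, Duke Math. J. 45 (1978) 267–310.

[14] P. Hartman, Ordinary Differential Equations, Wiley, 1964.

[15] H. Berestycki, F. Hamel, Generalized travelling waves for reaction-diffusion equations, Contemp. Math. 446 (2007) 101–123.

[16] O. Savin, Regularity of flat level sets in phase transitions, Ann. of Math. 169 (2009) 41–78.

[17] J. An, C. Henderson, L. Ryzhik, Quantitative steepness, semi-FKPP reactions, and pushmi-pullyu fronts, arXiv:2208.02880 (2022).

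[18] J. An, C. Henderson, L. Ryzhik, Front location determines convergence rate to traveling waves, arXiv:2307.09523 (2023).
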